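# Real quadratic fields of minimal type with odd period

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawamoto and Tomita expected that for every $\ell\ge4$ there are infinitely many real quadratic fields of minimal type with period $\ell$. This is known for even $\ell$. We prove it for every odd $\ell\ge7$, and obtain $\gg X^{1/4}$ such fields of discriminant at most $X$. The discriminants are values of quartic polynomials, which factor when their parameters come from a Pythagorean triple. We reduce the remaining period $\ell=5$ to the squarefree values of one explicit quartic.

## 1. Introduction

### 1.1. Context and heuristic

Let $D$ be the discriminant of a real quadratic field, and let $b$ be the largest integer below $\sqrt D$ with $b\equiv D \pmod 2$. Then
$$\omega_D=\frac{b+\sqrt D}{2}=[\overline{b,a_1,\dots,a_{\ell-1}}].$$
The least period $\ell$ is called the *period* of the field. The word $(a_1,\dots,a_{\ell-1})$ is a palindrome, called the *symmetric part*. Write
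$$\begin{pmatrix}a_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_{\ell-1}&1\\1&0\end{pmatrix}=\begin{pmatrix}A&B\\B&C\end{pmatrix}.\tag{1.1}$$

Friesen [3] and Halter-Koch [5] described the discriminants with a given symmetric part. The integer $b$ must lie in the progression $As-(-1)^\ell BC$, $s\in\mathbf Z$, and $D$ is then a quadratic polynomial in $s$. Kawamoto and Tomita [9] say that the field is *of minimal type* if $b$ is the least positive term of this progression, that is, if
$$b\le A.\tag{1.2}$$

Their motivation is Gauss's class number one problem. A field which is not of minimal type has a small fundamental unit, and they show that, with one possible further exception, exactly 51 such fields have class number one. Park [13] has shown, for a closely related notion, that almost every field is the first member of its progression. Yet fields of minimal type with a prescribed period are hard to produce, since each symmetric part gives at most one. The only one with $\ell\le 3$ is $\mathbf Q(\sqrt5)$. The following expectation is expressed in [10].

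**Conjecture 1.1** (Kawamoto–Tomita). *For every $\ell\ge4$ there are infinitely many real quadratic fields of minimal type with period $\ell$.*

The case $\ell=4$ is proved in [9]. Infinitely many even periods are treated in [10], where the class number and the Yokoi invariant (see §2) are also made arbitrarily large. All even $\ell\ge6$ are covered by Kawamoto, Kishi, Suzuki and Tomita [8]. We know of no earlier unconditional result for an odd period $\ell\ge5$.

The difficulty is to make $D$ fundamental. When $\ell$ is even, the symmetric part has a central letter. Letting it vary produces quadratic polynomials, whose squarefree values are easy to count. When $\ell$ is odd, quadratic families of this kind do not exist (Proposition 3.1). Letting one pair of letters vary produces quartics, whereas the classical results on squarefree values [2, 6] require irreducible factors of degree at most three.

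### 1.2. Main results

**Theorem 1.2.** *Let $\ell\ge7$ be odd.*

1. *For large $X$, there are $\gg_\ell X^{1/4}$ real quadratic fields of minimal type with period $\ell$ and odd discriminant $D\le X$. The fields constructed have class number $D^{1/2+o(1)}$.*
2. *If $\ell\ge11$ and $m\ge1$, the same holds for fields with Yokoi invariant greater than $m$, the implied constant depending also on $m$.*

Each of our families has bounded Yokoi invariant, and under that restriction the exponent $1/4$ is optimal (Proposition 3.2). For $\ell=7$ the family is
$$D=(65y^2+98y+37)(189540y^2+278748y+102521),\tag{1.3}$$
with symmetric part $(3,\,9y+6,\,2,\,2,\,9y+6,\,3)$ and
$$b=3510y^2+5227y+1947,\qquad A=3645y^2+5454y+2042 .$$

The periods $\ell\ge 11$ come from a more precise statement, in which the middle of the symmetric part is prescribed. We write $\widetilde V$ for the reverse of a word $V$.

**Theorem 1.3.** *Let $V$ be a nonempty word such that the continuant $n$ of $V\widetilde V$ is odd. Then $n=4k+1$ with $k\ge1$, and for infinitely many integers $x$ the word*
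$$(k,\,4,\,k,\,x,\,V,\,\widetilde V,\,x,\,k,\,4,\,k)$$
*is the symmetric part of a real quadratic field of minimal type.*

For the period five, our result is only a reduction.

**Theorem 1.4.** *Conjecture 1.1 holds for $\ell=5$ provided that the irreducible polynomial*
$$64y^4+144y^3+129y^2+52y+8\tag{1.4}$$
*takes squarefree values at infinitely many positive integers.*

The polynomial (1.4) has no fixed prime divisor, so the hypothesis follows from the $abc$ conjecture by Granville [4]. A proof of the squarefree conjecture for all irreducible quartics has been announced in [12]. We have not checked it and do not use it.

Together with [8, 9], the present paper thus proves Conjecture 1.1 unconditionally for every $\ell\neq5$. It does not prove the case $\ell=5$ unconditionally.

### 1.3. Geometric heuristic

The following picture explains the construction, but is not used in the proofs.

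In our families the fundamental unit $(t+A\sqrt D)/2$ satisfies $t^2+4=DA^2$, where $t$, $D$, $A$ are polynomials of degrees $4$, $4$, $2$. By the correspondence between polynomial Pell equations and torsion [1], the two points at infinity on the genus one curve $z^2=D(x)$ differ by a point of order dividing four.

Since $t^2+4=(t+2i)(t-2i)$, the quartic $D$ is the norm of a quadratic polynomial over $\mathbf Q(i)$. If the discriminant of that polynomial is a square, then $D$ is a product of two rational quadratics. This happens only for a thin set of parameters. We show that this set contains integer parameters for every odd period from seven on.

### 1.4. Tools

The condition linking $b$ to the symmetric part is linear in $b$. Modulo the quadratic polynomial $A(x)$, it has a polynomial solution with a fixed denominator $p^3$. The congruence to the growing modulus $A(x)$ therefore becomes a congruence for $x$ to a fixed modulus. One integer parameter $j$ remains free, and we use it to make $D$ factor. The only analytic input needed for the existence of the fields is the elementary squarefree sieve.

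### 1.5. Organization of the text

Section 2 recalls the facts on continued fractions that we need. Section 3 excludes quadratic families and gives an upper bound. The quartic families are constructed in §4, and those which factor are found in §5. The three theorems are proved in §6. Appendix A contains the squarefree sieve.

### 1.6. Notation

A *word* is a finite sequence of positive integers, and $|W|$ is its length. For $W=(w_1,\dots,w_r)$ put
$$T(W)=\begin{pmatrix}w_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}w_r&1\\1&0\end{pmatrix},$$
with $T(\varnothing)$ the identity. Then $\det T(W)=(-1)^{|W|}$, and $T(\widetilde W)$ is the transpose of $T(W)$. The upper left entry of $T(W)$ is the *continuant* of $W$. It is the largest entry, and it is at least $w_1\cdots w_r$. The letter $\varpi$ always denotes a prime.

## 2. Symmetric periods and fundamental units

### 2.1. Classical facts

Let $D$ be a positive fundamental discriminant, with the notation of §1.1. We use two standard facts; see [7].

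* The fundamental unit is
$$\varepsilon_D=A\omega_D+B=\frac{t+A\sqrt D}{2},\qquad t=Ab+2B,\tag{2.1}$$
and its norm is $(-1)^\ell$.
* There are exactly $\ell$ reduced principal ideals, and every primitive ideal of norm less than $\sqrt D/2$ is reduced. Here *primitive* means divisible by no rational integer greater than 1.

Write $\varepsilon_D=(t+u\sqrt d)/2$, where $d$ is the squarefree part of $D$. The *Yokoi invariant* is $\lfloor u^2/t\rfloor$. We have $u=A$ if $D$ is odd, and $u=2A$ otherwise.

### 2.2. From a palindrome to a field

We need only the easy direction of the theorem of Friesen and Halter-Koch.

**Lemma 2.1.** *Let $(a_1,\dots,a_{\ell-1})$ be a palindrome, and define $A,B,C$ by (1.1). Let $b>\max a_i$ and $c$ be integers such that*
$$Ac=Bb+C.\tag{2.2}$$
*Suppose that $D=b^2+4c$ is squarefree. Then $D$ is an odd fundamental discriminant, $\omega_D=[\overline{b,a_1,\dots,a_{\ell-1}}]$, and the period is exactly $\ell$.*

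*Proof.* Since $D$ is squarefree, $b$ is odd and $D\equiv1\pmod4$. Put $\xi=[\overline{b,a_1,\dots,a_{\ell-1}}]$. Then
$$\frac1{\xi-b}=\frac{A\xi+B}{B\xi+C}.$$
By (2.2) this gives $\xi^2-b\xi-c=0$, so $\xi=(b+\sqrt D)/2$. From $b<\xi<b+1$ we get $b<\sqrt D<b+2$, and hence $\xi=\omega_D$. The letter $b$ occurs only once among $b,a_1,\dots,a_{\ell-1}$, so there is no shorter period. ∎

When $\ell$ is odd we have $AC-B^2=1$. Then (2.2) gives the formal identity
$$DA^2=t^2+4,\qquad\text{where } D=b^2+4c,\quad t=Ab+2B.\tag{2.3}$$

## 3. An obstruction and a naive upper bound

### 3.1. Quadratic families

Consider an integer quadratic polynomial with square leading coefficient and nonzero discriminant. Its values $D$ satisfy $f^2D=z^2-e$ for fixed $e,f$ and some integer $z$. The next proposition shows that such a polynomial cannot solve the problem for an odd period. Its proof uses the powers of a small principal ideal, as in Yamamoto [15].

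**Proposition 3.1.** *Fix an odd $\ell$ and integers $f\ge1$, $e\ne0$. Only finitely many fields of minimal type with period $\ell$ have $f^2D+e$ equal to a square.*

*Proof.* Let $D$ be large and $f^2D+e=z^2$ with $z>0$. The algebraic integer $\alpha=z+f\sqrt D$ has norm $e$. Write $(\alpha)$ as a rational integer times a primitive ideal $\mathfrak a$. Then $\mathfrak a$ is principal, of norm at most $|e|$.

Suppose that $\mathfrak a\neq\bar{\mathfrak a}$. Then some split prime ideal divides $\mathfrak a$ while its conjugate does not. The primitive parts of $\mathfrak a,\mathfrak a^2,\dots,\mathfrak a^{\ell+1}$ are therefore distinct. They are principal, and their norms are at most $|e|^{\ell+1}<\sqrt D/2$. This contradicts §2.1.

Hence $\mathfrak a=\bar{\mathfrak a}$, and $\alpha/\bar\alpha$ is a unit of norm $1$ with absolute value $\alpha^2/|e|>1$. As $\varepsilon_D$ has norm $-1$, it follows that $\varepsilon_D^2\le\alpha^2$. So $\varepsilon_D\ll_{e,f}\sqrt D$.

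On the other hand, (1.2) and (2.1) give $\varepsilon_D>b^2>(\sqrt D-2)^2$. These bounds are incompatible for large $D$. ∎

### 3.2. Upper bound

**Proposition 3.2.** *Let $\ell=2N+1\ge3$ and $m\ge0$. The number of fields of minimal type with period $\ell$, Yokoi invariant at most $m$ and discriminant at most $X$ is*
$$\ll_{\ell,m}X^{1/4}(\log X)^{N-1}.$$

*Proof.* We have $A^2<(m+1)t$ and $t=Ab+2B\le3Ab$. Hence
$$(a_1\cdots a_N)^2\le A<3(m+1)\sqrt X .$$
There are at most $Z(1+\log Z)^{N-1}$ words of length $N$ whose letters have product at most $Z$.

The word $(a_1,\dots,a_N)$ determines the symmetric part. It therefore determines $b$ modulo $A$, and so $b$ itself by (1.2). These data determine $\omega_D$. ∎

## 4. Parametrization by quartic polynomials

### 4.1. The identities

Let $U$ be a nonempty word and $V$ a word, possibly empty. Write
$$T(U)=\begin{pmatrix}p&p'\\q&q'\end{pmatrix},\qquad T(V\widetilde V)=\begin{pmatrix}n&r\\r&n'\end{pmatrix},\qquad\delta=pq'-p'q=\pm1 .$$
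Note that $nn'=r^2+1$. We consider the palindromes
$$W_x=(U,x,V,\widetilde V,x,\widetilde U),$$
which correspond to the odd period
$$\ell=2|U|+2|V|+3.\tag{4.1}$$
Let $A,B,C\in\mathbf Z[x]$ be the entries of $T(W_x)$, and put
$$\sigma=\sigma(x)=p(nx+r)+p'n .$$

**Lemma 4.1.** *We have*
$$nA=\sigma^2+p^2,\qquad pB=qA+\delta\sigma,\qquad p^2C=q^2A+2\delta q\sigma+n.\tag{4.2}$$

*Proof.* With $w=nx+r$,
$$n\,T(x,V,\widetilde V,x)=\begin{pmatrix}w^2+1&nw\\nw&n^2\end{pmatrix}.$$
Multiply by $T(U)$ on the left and by its transpose on the right. With $\tau=qw+q'n$ this gives
$$nA=\sigma^2+p^2,\qquad nB=\sigma\tau+pq,\qquad nC=\tau^2+q^2 .$$
It remains to substitute $p\tau=q\sigma+\delta n$. ∎

Given an integer $j\ge1$, define $b,c,D\in\mathbf Q[x]$ by
$$p^3b=jA+\delta n\sigma-2p^2q,\qquad p^4c=p^3qb+\delta j\sigma+p^2q^2+n^2,\qquad D=b^2+4c.\tag{4.3}$$

**Lemma 4.2.** *These polynomials satisfy (2.2), and*
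$$p^6D=(jA+\delta n\sigma)^2+4p^2(\delta j\sigma+n^2).\tag{4.4}$$

*Proof.* By (4.2) and (4.3),
$$\begin{aligned}
p^4(Bb+C)&=(qA+\delta\sigma)p^3b+p^2(q^2A+2\delta q\sigma+n)\\
&=A(p^3qb+\delta j\sigma+p^2q^2)+n(\sigma^2+p^2)\\
&=p^4Ac .
\end{aligned}$$
Next,
$$p^6D=(p^3b)^2+4p^2\cdot p^4c=(p^3b+2p^2q)^2+4p^2(\delta j\sigma+n^2),$$
which is (4.4). ∎

### 4.2. Reduction to a congruence

**Definition 4.3.** The triple $(U,V,j)$ is *admissible* if
$$pj\text{ is even},\qquad\gcd(n,pj)=1,\qquad j\equiv nq\pmod p,\qquad0<j<p^3 .$$

In particular $n$ is then odd.

**Proposition 4.4.** *Let $(U,V,j)$ be admissible. There is an integer $x_0$ such that, after the substitution $x=x_0+p^2y$, the polynomials $b,c,D$ lie in $\mathbf Z[y]$. Moreover*
$$b=b_0+\lambda y+jnp^3y^2,\qquad\lambda=2j\sigma(x_0)+\delta n^2,\tag{4.5}$$
*with $b_0\in\mathbf Z$, and both $\lambda$ and $A(x_0)$ are prime to $p$.*

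*Proof.* Let $\Phi=jA+\delta n\sigma-2p^2q\in\mathbf Z[x]$. By (4.2),
$$\sigma(x+z)=\sigma(x)+npz,\qquad A(x+z)=A(x)+2p\sigma(x)z+np^2z^2 .$$
Therefore
$$\Phi(x+z)=\Phi(x)+p\bigl(2j\sigma(x)+\delta n^2\bigr)z+jnp^2z^2.\tag{4.6}$$

Let $x$ be any integer. Modulo $p$ we have
$$\sigma\equiv np',\qquad A\equiv np'^2,\qquad p'q\equiv-\delta,$$
where the second congruence uses $\gcd(n,p)=1$. In particular $A$ is prime to $p$. Since $j\equiv nq$, we also obtain
$$\Phi\equiv n^2p'(p'q+\delta)\equiv0,\qquad 2j\sigma+\delta n^2\equiv-\delta n^2\pmod p .$$

By (4.6), $\Phi(z)/p$ is thus an integer polynomial $\varphi_0+\varphi_1z+jnpz^2$ with $\varphi_1$ prime to $p$. The difference of its values at $z$ and $z'$ is
$$(z-z')\bigl(\varphi_1+jnp(z+z')\bigr),$$
so it permutes the residues modulo $p^2$. Choose $x_0$ with $p^3\mid\Phi(x_0)$. Then (4.6), with $x=x_0$ and $z=p^2y$, gives (4.5).

Finally, $p^4c$ and $Ac=Bb+C$ both lie in $\mathbf Z[y]$, and the content of $A\in\mathbf Z[y]$ is prime to $p$. By Gauss's lemma $c\in\mathbf Z[y]$, and so $D\in\mathbf Z[y]$. ∎

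From now on we regard $A,B,C,b,c,D,t$ as polynomials in $y$.

**Corollary 4.5.** *Let $(U,V,j)$ be admissible. If $y$ is large and $D(y)$ is squarefree, then $D(y)$ is the discriminant of a field of minimal type with symmetric part $W_x$ and period (4.1). As $y\to\infty$ through such values,*
$$D\sim(jnp^3)^2y^4,\qquad \frac{A^2}{t}\to\frac{p^3}{j},\qquad\varepsilon_D\ll D .$$

*Proof.* The integer $b$ grows quadratically in $y$, while the letters of $W_x$ grow at most linearly. So Lemma 2.1 applies for large $y$. By (4.3) we have $b/A\to j/p^3<1$, which gives (1.2).

The three estimates follow from (4.5), from $Ab\le t\le A(b+2)$, and from $\varepsilon_D\le A(b+2)\ll b^2\le D$. ∎

## 5. A thin set of parameters

### 5.1. Factorization

**Definition 5.1.** An admissible triple is *split* if there are positive integers $g,h$ with
$$n^2+h^2=g^2,\qquad gh=2pj.\tag{5.1}$$

**Proposition 5.2.** *If $(U,V,j)$ is split, then $D$ is a product of two coprime irreducible quadratic polynomials over $\mathbf Q$.*

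*Proof.* Put
$$P=jA+\delta n\sigma+\frac{png}{h},\qquad Q=g\sigma+\frac{\delta p(n^2-h^2)}{h}.$$
Using $nA=\sigma^2+p^2$, we find
$$P^2-Q^2-(jA+\delta n\sigma)^2=\frac{2pg}{h}\bigl(j\sigma^2+jp^2+\delta n^2\sigma\bigr)+\frac{p^2n^2g^2}{h^2}-Q^2 .$$
Consider the right side as a polynomial in $\sigma$. By (5.1) we have $2pgj/h=g^2$, so the coefficient of $\sigma^2$ vanishes. The coefficient of $\sigma$ is
$$\frac{2\delta pg}{h}\bigl(n^2-(n^2-h^2)\bigr)=2\delta pgh=4\delta p^2j .$$
The constant term is
$$p^2\left(g^2+\frac{n^2g^2-(n^2-h^2)^2}{h^2}\right)=p^2\bigl(g^2+3n^2-h^2\bigr)=4p^2n^2 .$$
Comparing with (4.4), we obtain
$$p^6D=(P+Q)(P-Q).$$

Here $P$ has degree two and $Q$ has degree one. By (2.3), $D$ has no real root, so both factors are irreducible. They are distinct and have the same leading coefficient, so they are coprime. ∎

### 5.2. Split triples for every odd period

**Proposition 5.3.**

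1. *For $U=(3)$, $j=26$, and $V=(2)$ or $V=(1,1)$, the triple $(U,V,j)$ is split. The periods are $7$ and $9$ respectively.*
2. *Let $V$ be a nonempty word with $n$ odd. Then $n=4k+1$ with $k\ge1$, and*
$$U=(k,4,k),\qquad j=\frac{n^2+1}{2}$$
*give a split triple. Its period is $2|V|+9$, and $p^3/j\ge(n^2-1)^2/48$.*

*Proof.* (1) In both cases $p=3$, $q=1$ and $n=5$. The product $pj=78$ is even and prime to $5$. We have $26\equiv5\pmod3$ and $26<27$. Finally (5.1) holds with $h=12$ and $g=13$.

(2) The integer $n$ is the sum of the squares of the two entries in the first row of $T(V)$, and these entries are positive. Since $n$ is odd, $n\equiv1\pmod4$ and $n\ge5$. We compute
$$T(k,4,k)=\begin{pmatrix}4k^2+2k&4k+1\\4k+1&4\end{pmatrix}.$$
Thus $p=(n^2-1)/4$ is even and at least $6$, while $q=n$ and $j=2p+1$.

Both $p$ and $j$ are prime to $n$. Also $nq=4p+1\equiv j\pmod p$, and $p^3/j\ge p^2/3>1$. So the triple is admissible, and the stated bound for $p^3/j$ holds.

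Take $g=2p+1$ and $h=2p$. Then $g^2-h^2=4p+1=n^2$ and $gh=2pj$. ∎

For the first triple in (1) one may take $x_0=6$, which gives (1.3).

## 6. Counting the fields

### 6.1. Absence of fixed divisors

**Lemma 6.1.** *Let $(U,V,j)$ be admissible. For every prime $\varpi$ there is an integer $y$ with $\varpi\nmid D(y)$.*

*Proof.* Let $\varpi=2$. In (4.5), $\lambda$ is odd and $jnp^3$ is even. So $b$ takes odd values, and hence so does $D$.

Let $\varpi=3$. Since $t^2+4$ is never divisible by $3$, (2.3) shows that $3\nmid D(y)$ for every $y$.

Let $\varpi\ge5$. As $D$ has degree four, it suffices to show that $D$ is not the zero polynomial modulo $\varpi$.

Suppose first that $\varpi\mid p$. Modulo $\varpi$, the polynomials $A,B,C$ are then constant with $A\ne0$, and $b$ has degree one. By (2.2), $c$ has degree at most one. So $D=b^2+4c$ has degree two.

Suppose now that $\varpi\nmid p$. The last term of (4.4) has degree at most one. It is therefore enough to show that $jA+\delta n\sigma$, or equivalently $b$, is nonconstant modulo $\varpi$. We read this from (4.5):

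* If $\varpi\nmid jn$, the leading coefficient of $b$ is nonzero.
* If $\varpi\mid j$, then $\lambda\equiv\delta n^2\not\equiv0$.
* If $\varpi\mid n$, then $\sigma(x_0)^2\equiv-p^2\not\equiv0$ by (4.2), so $\lambda\equiv2j\sigma(x_0)\not\equiv0$. ∎

### 6.2. Conclusion

**Proposition 6.2.** *Let $(U,V,j)$ be split. There is a constant $\mathfrak S>0$ such that the number of fields of discriminant at most $X$ given by Corollary 4.5 is*
$$\sim\mathfrak S\,(jnp^3)^{-1/2}X^{1/4}\qquad(X\to\infty).$$

*Proof.* By Proposition 5.2 and Lemma 6.1, Proposition A.1 applies to $D(y)$. So $D(y)$ is squarefree for a set of positive integers $y$ of density $\mathfrak S>0$. The polynomial $D$ is eventually increasing, so distinct large values of $y$ give distinct fields. The count follows from $D\sim(jnp^3)^2y^4$. ∎

*Proof of Theorem 1.3.* Apply Proposition 6.2 to the triple of Proposition 5.3(2). ∎

*Proof of Theorem 1.2.* For $\ell=7$ and $\ell=9$, apply Proposition 6.2 to the triples of Proposition 5.3(1).

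Let $\ell\ge11$, and let $V$ consist of $(\ell-9)/2$ letters equal to $2M$, where $M\ge1$. Modulo $2$, the matrix $T(V)$ is a permutation matrix, so $T(V\widetilde V)$ is the identity. Hence $n$ is odd, and $n\ge4M^2$.

Proposition 5.3(2) gives a split triple of period $\ell$, and Proposition 6.2 gives $\gg X^{1/4}$ fields. Taking $M=1$ proves the count in (1). Taking $M$ so large that $p^3/j>m+1$ proves the count in (2), since Corollary 4.5 then gives $\lfloor A^2/t\rfloor>m$ for large $y$.

In each family $\log\varepsilon_D\asymp\log D$. By Siegel's theorem [14], the product of the class number and $\log\varepsilon_D$ is $D^{1/2+o(1)}$. This gives the assertion on class numbers. ∎

### 6.3. The period five

*Proof of Theorem 1.4.* Take $U=(2)$, $V=\varnothing$ and $j=1$. Then $p=2$ and $q=n=1$, so the triple is admissible, of period $5$. With $x=4y+2$, the formulas (4.3) give
$$b=8y^2+9y+2,\qquad c=(2y+1)^2 ,$$
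and $D=b^2+4c$ is the polynomial (1.4). The implication now follows from Corollary 4.5.

It remains to check irreducibility. The quartic $D$ is the product of $8y^2+(9+4i)y+2+2i$ and its complex conjugate, and these two polynomials are not proportional. The first has discriminant $1+8i$, whose norm $65$ is not a square. Both factors are therefore irreducible over $\mathbf Q(i)$, and $D$ is irreducible over $\mathbf Q$. ∎

For example, $y=1$ gives $\omega_{397}=[\overline{19,2,6,6,2}]$, with $A=173$.

The method of §5 does not reach this period. By (4.1), $\ell=5$ forces $V=\varnothing$ and $n=1$, and then (5.1) has no solution.

## Appendix A. Squarefree values, after Nagell

The following result is classical, and the method goes back to Nagell [11]. We include the proof for completeness.

**Proposition A.1.** *Let $F\in\mathbf Z[y]$ be a product of two coprime irreducible quadratic polynomials over $\mathbf Q$, and suppose that no prime divides all its values. Let $\varrho(d)$ be the number of roots of $F$ modulo $d$. Then*
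$$\#\{1\le y\le Y: F(y)\text{ is squarefree}\}\sim\mathfrak S Y,\qquad\mathfrak S=\prod_\varpi\left(1-\frac{\varrho(\varpi^2)}{\varpi^2}\right)>0 .$$

*Proof.* By Gauss's lemma, $F=F_1F_2$ with $F_1,F_2\in\mathbf Z[y]$ quadratic. Let $Z$ be an integer exceeding every prime that divides the leading coefficient of $F$, its discriminant, or the resultant of $F_1$ and $F_2$.

For $\varpi>Z$, Hensel's lemma gives $\varrho(\varpi^2)\le4$. For every $\varpi$ we have $\varrho(\varpi^2)<\varpi^2$ by hypothesis. So the product $\mathfrak S$ converges and is positive.

By the Chinese remainder theorem, the number of $y\le Y$ such that $\varpi^2\nmid F(y)$ for all $\varpi\le Z$ is
$$Y\prod_{\varpi\le Z}\left(1-\frac{\varrho(\varpi^2)}{\varpi^2}\right)+O_Z(1).$$

Suppose that $\varpi>Z$ and $\varpi^2\mid F(y)$. The prime $\varpi$ cannot divide both $F_1(y)$ and $F_2(y)$. So $\varpi^2$ divides one of these two nonzero integers, and $\varpi\le KY$ for a constant $K$ depending only on $F$. The number of $y\le Y$ for which this occurs is at most
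$$\sum_{Z<\varpi\le KY}4\left(\frac{Y}{\varpi^2}+1\right)\le\frac{4Y}{Z}+O_F\!\left(\frac{Y}{\log Y}\right).$$
Let $Y\to\infty$, and then $Z\to\infty$. ∎
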